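# Short proofs of two theorems on Dir-minimizing Q-valued functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs that complex varieties are graphs of Dir-minimizing $Q$-valued functions, and that the gradient of a Dir-minimizer lies in $L^p_{\rm loc}$ for some $p>2$. In the first proof, a summation by parts replaces the theory of currents. In the second, one explicit competitor replaces Almgren's embedding and retraction. We also obtain an explicit range of exponents $p$, independent of the target dimension.

## 1. Introduction

We prove both main theorems of Spadaro's paper [Sp].

An analytic subset $V\subset B_2\times\mathbb C^\nu$ of pure dimension $\mu$ is a *$Q:1$ cover* of the ball $B_2\subset\mathbb C^\mu$ if the projection $V\to B_2$ is proper and generically $Q$-to-one. We do not need $V$ to be irreducible.

**Theorem A.** *Let $V$ be a $Q:1$ cover of $B_2$. Then $V\cap(B_1\times\mathbb C^\nu)$ is the graph of a Dir-minimizing $f\in W^{1,2}(B_1,\mathcal A_Q(\mathbb C^\nu))$. More precisely, every $u\in W^{1,2}(B_1,\mathcal A_Q(\mathbb C^\nu))$ with the same trace as $f$ satisfies*
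$$\operatorname{Dir}(u,B_1)=\operatorname{Dir}(f,B_1)+4\int_{B_1}\sum_{i=1}^Q\sum_{j=1}^\mu\Big|\frac{\partial u_i}{\partial\bar z_j}\Big|^2. \tag{1}$$

**Theorem B.** *There is $p=p(m,n,Q)>2$ such that $|Du|\in L^p_{\rm loc}(\Omega)$ for every open $\Omega\subset\mathbb R^m$ and every Dir-minimizing $u\in W^{1,2}(\Omega,\mathcal A_Q(\mathbb R^n))$.*

### Previous proofs

The minimality in Theorem A is due to Almgren [Al, Theorem 2.20], who used his approximation theorem for area-minimizing currents. Spadaro [Sp] avoided that theorem. He used Federer's theorem that complex varieties minimize mass, the boundary formula for $Q$-valued graphs, an expansion of the mass, Lipschitz approximation, slicing and the isoperimetric inequality.

For single-valued maps, (1) is classical [Li]. It holds because the integral of a Jacobian depends only on boundary values. For $Q$-valued maps this Stokes-type property is the whole difficulty, since the sheets cannot be labelled continuously. De Lellis, Focardi and Spadaro [DFS] obtain such a property through currents. Soultanis [So] proves a general Stokes theorem by induction on $Q$, an interpolation near the points of full multiplicity, and Lipschitz approximation.

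Theorem B is due to De Lellis and Spadaro [DS2, Proposition 5.1], [DS3], and theirs is the shortest proof I know. It uses Almgren's bi-Lipschitz embedding of $\mathcal A_Q$, a fractional Sobolev estimate on a well-chosen sphere, and Almgren's Lipschitz retraction onto the image of the embedding. The proof in [Sp] uses Hölder regularity, compactness, semicontinuity and induction on $Q$. Both proofs establish a reverse Hölder inequality and finish with Gehring's lemma.

### What is new

- **Theorem A (§3).** Sorting the sheets and summing by parts turns the $Q$-valued Jacobian into a limit of sums of single-valued Jacobians. This proves the Stokes property directly for Sobolev maps, with no currents, induction or approximation of the map.
- **Theorem B (§4).** An explicit Lipschitz contraction of $\mathcal A_Q$ lets us run the textbook cutoff argument. We finish with Gehring's lemma, but invoke none of the other tools just listed.
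- **An explicit exponent (§5).** A second argument, without Gehring's lemma, gives every $p<2+\alpha/(1-\alpha)$, where $\alpha=\alpha(m,Q)$ is Almgren's Hölder exponent.

Sections 3 and 4 use nothing about $Q$-valued functions beyond the first-order calculus in §2. Section 5 is a supplement and is not needed for Theorems A and B. The idea of sorting the values of a coordinate goes back to Almgren's embedding.

## 2. First-order calculus

We follow [DS1]. The space $\mathcal A_Q=\mathcal A_Q(\mathbb R^n)$ consists of the unordered $Q$-tuples $T=\sum_i[\![T_i]\!]$, with the metric
$$\mathcal G(S,T)^2=\min_{\pi}\sum_i|S_i-T_{\pi(i)}|^2 .$$
A symmetric Lipschitz function on $(\mathbb R^n)^Q$ is a Lipschitz function on $\mathcal A_Q$. An example is the $k$-th largest value of a given coordinate.

Let $B\subset\mathbb R^m$ be a ball. A map $u$ lies in $W^{1,2}(B,\mathcal A_Q)$ if all the functions $\mathcal G(u,T)$ lie in $W^{1,2}(B)$ and, for each $j$, the functions $|\partial_j\mathcal G(u,T)|$ have a common majorant in $L^2$. The least majorant is $|\partial_ju|$. One sets $|Du|^2=\sum_j|\partial_ju|^2$ and $\operatorname{Dir}(u,B)=\int_B|Du|^2$.

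Two maps $u,v$ have the same trace when $\mathcal G(u,v)\in W^{1,2}_0(B)$. A map is Dir-minimizing if it has the least energy among maps with its trace. For a minimizer in $\Omega$ we only use minimality in balls $B\Subset\Omega$.

**Composition.** On almost every line parallel to the $j$-th axis, $u$ is absolutely continuous with speed $|\partial_ju|$. This has two immediate consequences.

**(C1)** If $F:\mathcal A_Q\to\mathbb R$ is Lipschitz, then $F(u)\in W^{1,2}(B)$. Its trace depends only on that of $u$, since $|F(u)-F(v)|\le \operatorname{Lip}(F)\,\mathcal G(u,v)$.

**(C2)** Let $I$ be an interval, and let $H:I\times\mathcal A_Q\to\mathcal A_Q$ be $L$-Lipschitz for the sum metric. If $h\in W^{1,2}(B)$ takes values in $I$, then $w=H(h,u)$ lies in $W^{1,2}(B,\mathcal A_Q)$ and $|Dw|\le L(|Dh|+|Du|)$.

**Sheets.** The ball splits into countably many measurable pieces, on each of which $u=\sum_i[\![u_i]\!]$ with single-valued $u_i\in W^{1,2}(B,\mathbb R^n)$.

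To see this, let $T=\sum_{j=1}^JQ_j[\![P_j]\!]$ with the $P_j$ distinct. Choose Lipschitz maps $\psi_j$ equal to the identity near $P_j$ and to $0$ near the other points. Every $S$ near $T$ with exactly $J$ distinct points equals $\sum_jQ_j[\![Q_j^{-1}\sum_i\psi_j(S_i)]\!]$. Countably many such sets of $S$ cover $\mathcal A_Q$, and (C1) applies.

Weak gradients are *local*: two Sobolev functions have the same gradient a.e. on the set where they agree. So the gradient $Du_i$ of each sheet is well defined a.e., and we may compute piece by piece with the usual rules. One has $|Du|^2=\sum_i|Du_i|^2$ a.e. [DS1, Proposition 2.17].

## 3. Proof of Theorem A

### 3.1 The Jacobian

Fix two coordinates $x,y$ of the domain, and write
$$\{\varphi,\psi\}=\partial_x\varphi\,\partial_y\psi-\partial_y\varphi\,\partial_x\psi .$$
For real $\varphi,\psi\in W^{1,2}(B)$, integration by parts shows that $\int_B\{\varphi,\psi\}=0$ if either function lies in $W^{1,2}_0(B)$. By bilinearity and (C1),
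$$\int_B\{F(u),R(u)\}\ \text{ depends only on the trace of }u \tag{2}$$
whenever $F,R:\mathcal A_Q\to\mathbb R$ are Lipschitz.

**Lemma 1.** *Fix two coordinates $a,b$ of $\mathbb R^n$. For $u\in W^{1,2}(B,\mathcal A_Q)$, let $a_i,b_i$ be these coordinates of the sheet $u_i$. Then $\int_B\sum_i\{a_i,b_i\}$ depends only on the trace of $u$.*

*Proof.* Refining the pieces, label the sheets so that $a_1\ge\dots\ge a_Q$. Put $g_k=a_k-a_{k+1}$. Since $a_i=a_Q+\sum_{k=i}^{Q-1}g_k$,
$$\sum_i\{a_i,b_i\}=\Big\{a_Q,\sum_ib_i\Big\}+\sum_{k=1}^{Q-1}\ \sum_{i\le k}\{g_k,b_i\}. \tag{3}$$
The first term on the right is covered by (2).

Now fix $k<Q$. The sum $b_1+\dots+b_k$ depends on the labelling only where $g_k=0$, and there $Dg_k=0$ a.e. To exploit this, let $\varepsilon>0$, let $\chi(t)=\min(t_+/\varepsilon,1)$, and let $\tau$ be truncation to $[-1/\varepsilon,1/\varepsilon]$. Set
$$F=(g_k-\varepsilon)_+,\qquad R=\sum_{i=1}^Q\chi(a_i-a_{k+1})\,\tau(b_i).$$
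Both are Lipschitz functions on $\mathcal A_Q$. Indeed, the ordered values $a_k,a_{k+1}$ are Lipschitz, the sum runs symmetrically over all points, and $\chi,\tau$ are bounded and Lipschitz.

Where $g_k\le\varepsilon$ we have $F=0$. Where $g_k>\varepsilon$ we have $R=\sum_{i\le k}\tau(b_i)$. By locality,
$$\{F(u),R(u)\}=\mathbf 1_{g_k>\varepsilon}\sum_{i\le k}\mathbf 1_{|b_i|<1/\varepsilon}\,\{g_k,b_i\}\qquad\text{a.e.}$$
This is bounded in absolute value by $C(Q)|Du|^2$, and it converges a.e. to $\sum_{i\le k}\{g_k,b_i\}$ as $\varepsilon\to0$. By (2) and dominated convergence, the integral of the limit depends only on the trace of $u$. Now use (3). ∎

### 3.2 The variety is the graph of a Sobolev map

We use the basic description of an analytic cover [Ch, §3.7]. There is a nowhere dense analytic set $\Sigma\subset B_2$ such that, over $B_2\setminus\Sigma$, the set $V$ is locally the union of $Q$ disjoint graphs of holomorphic maps $f_i$. This part of $V$ is dense in $V$.

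Put $f=\sum_i[\![f_i]\!]$ on $B_2\setminus\Sigma$. By properness, $f$ is bounded near each point of $B_2$.

*Continuity.* For every polynomial $P$, the function $\sum_iP(f_i)$ extends holomorphically across $\Sigma$, by Riemann's extension theorem. The functions $T\mapsto\sum_iP(T_i)$ separate the points of $\mathcal A_Q(\mathbb C^\nu)$. Hence $f$ has exactly one limit value at each point of $\Sigma$, and so extends continuously to $B_2$. By density, the graph of the extension is $V$.

*Finite energy.* The continuous function $\psi=\sum_i|f_i|^2$ satisfies $\Delta\psi=2|Df|^2$ off $\Sigma$. Locally $\Sigma\subset\{h=0\}$ for some holomorphic $h\not\equiv0$, and $\psi+\varepsilon\log|h|$ is subharmonic for every $\varepsilon>0$. Letting $\varepsilon\to0$ shows that $\Delta\psi$ is a nonnegative Radon measure on $B_2$. Therefore
$$2\int_{B_1\setminus\Sigma}|Df|^2\le\Delta\psi(\overline{B_1})<\infty .$$

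*Sobolev regularity.* The set $\Sigma$ is analytic and has measure zero. So almost every line parallel to a real axis meets $\Sigma\cap\overline{B_1}$ in a finite set. On such a line $\mathcal G(f,T)$ is continuous, and off that finite set it is locally Lipschitz with derivative bounded by $|Df|$. It is therefore absolutely continuous on almost every such line, and $f\in W^{1,2}(B_1,\mathcal A_Q)$.

### 3.3 Minimality

For a function $h=a+\mathrm ib$ of $z=x+\mathrm iy$,
$$|\partial_xh|^2+|\partial_yh|^2=4|\partial_{\bar z}h|^2+2\{a,b\}.$$
Apply this to each variable $z_j$ and each complex component of each sheet of $u$. Then sum and integrate. By Lemma 1, the quantity
$$\operatorname{Dir}(u,B_1)-4\int_{B_1}\sum_{i,j}|\partial_{\bar z_j}u_i|^2$$
depends only on the trace of $u$. For $u=f$ it equals $\operatorname{Dir}(f,B_1)$. This proves (1) and Theorem A. ∎

## 4. Proof of Theorem B

For single-valued maps, one compares $u$ with a linear interpolation between $u$ and a constant. The following lemma replaces that interpolation.

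**Lemma 2.** *For every $T\in\mathcal A_Q$ there is a map $H:[0,\infty)\times\mathcal A_Q\to\mathcal A_Q$, with Lipschitz constant at most $L=L(n,Q)$, such that*
$$H(0,S)=S,\qquad H(t,S)=T\quad\text{for }t\ge2\,\mathcal G(S,T).$$

*Proof.* On each coordinate axis, collapse the intervals of radius $t$ around the coordinates of the points $T_i$. That is, define $\phi_t:\mathbb R^n\to\mathbb R^n$ by
$$\phi_t(y)^l=\int_0^{y^l}\mathbf 1_{\mathbb R\setminus E_t^l}(s)\,ds,\qquad E^l_t=\bigcup_{i=1}^Q[T_i^l-t,\,T_i^l+t],\qquad l=1,\dots,n .$$
Then $\phi_0$ is the identity, each $\phi_t$ is $1$-Lipschitz, and $|\phi_t-\phi_{t'}|\le2Q\sqrt n\,|t-t'|$. Moreover, $\phi_t(y)=\phi_t(T_i)$ whenever $|y-T_i|\le t$.

Write $d=\mathcal G(S,T)$ and set
$$H(t,S)=\begin{cases}\sum_i[\![\phi_t(S_i)]\!] & \text{if } t\le d,\\[2pt] \sum_i[\![\phi_{(2d-t)_+}(T_i)]\!] & \text{if } t\ge d.\end{cases}$$
The two formulas agree at $t=d$, since we can label $S$ so that $|S_i-T_i|\le d$ for all $i$.

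Each formula is Lipschitz in $(t,S)$, with a constant depending only on $n$ and $Q$. A shortest segment joining the two regions meets the set $\{t=d\}$, so $H$ has the same Lipschitz bound. The two stated values of $H$ follow from $\phi_0=\mathrm{id}$. ∎

Let $u$ be Dir-minimizing, and suppose first that $B_2\Subset\Omega$. Constants $C$ depend only on $m,n,Q$.

**Step 1: comparison.** Fix $T\in\mathcal A_Q$ and put $\delta=\mathcal G(u,T)$, so that $|D\delta|\le|Du|$. Given $1\le r<R\le2$, choose a Lipschitz $\eta$ with values in $[0,2]$ such that $\eta=2$ on $B_r$, $\eta=0$ outside $B_R$, and $|D\eta|\le2/(R-r)$. Set
$$w=H(\eta\delta,u).$$
Then $w=T$ on $B_r$ and $w=u$ outside $B_R$. By (C2), $|Dw|\le L(3|Du|+\delta|D\eta|)$. Minimality gives
$$\int_{B_1}|Du|^2\le\int_{B_R}|Dw|^2\le C\int_{B_R\setminus B_r}\Big(|Du|^2+\frac{\delta^2}{(R-r)^2}\Big).$$
Cut $B_2\setminus B_1$ into $N$ annuli of width $1/N$, and average this inequality over them:
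$$\int_{B_1}|Du|^2\le\frac CN\int_{B_2}|Du|^2+CN\int_{B_2}\delta^2. \tag{4}$$

**Step 2: choice of $T$.** This is the usual Sobolev–Poincaré argument. Let $q=2m/(m+1)\in[1,2)$ and
$$U(x)=\int_{B_2}|x-y|^{1-m}|Du|(y)\,dy .$$
Young's convolution inequality gives $\|U\|_{L^2(B_2)}\le C\|Du\|_{L^q(B_2)}$.

A real function $\varphi\in W^{1,1}(B_2)$ with $|D\varphi|\le|Du|$ differs from its mean by at most $CU$ a.e. [GT, Lemma 7.16]. Apply this to $\varphi=\mathcal G(u,S)$ for $S$ in a countable dense subset of $\mathcal A_Q$. We get
$$\mathcal G(u(x),u(y))\le C\,(U(x)+U(y))$$
for all $x,y$ outside a null set. Choose such a $y$ with $U(y)^2$ at most the mean of $U^2$, and take $T=u(y)$. Then
$$\|\delta\|_{L^2(B_2)}\le C\|Du\|_{L^q(B_2)}. \tag{5}$$

**Step 3: conclusion.** Combine (4) and (5), and rescale. For every ball $B_{2r}(x)\Subset\Omega$, the function $g=|Du|$ satisfies
$$\operatorname*{avg}_{B_r(x)}g^2\le\theta\operatorname*{avg}_{B_{2r}(x)}g^2+K\Big(\operatorname*{avg}_{B_{2r}(x)}g^q\Big)^{2/q}, \tag{6}$$
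with $\theta=C/N$ and $K=CN$.

Gehring's lemma [Ge], in the form given by Giaquinta and Modica [GM, Proposition 5.1], states the following. There is $\theta_0(m,q)>0$ such that, if $0\le g\in L^2_{\rm loc}(\Omega)$ satisfies (6) on all these balls with $\theta<\theta_0$, then $g\in L^p_{\rm loc}(\Omega)$ for some $p=p(m,q,\theta,K)>2$.

Choosing $N=N(m,n,Q)$ large proves Theorem B. ∎

## 5. Supplement: an explicit exponent

Almgren proved that Dir-minimizers are locally Hölder continuous, with an exponent $\alpha(m,Q)>0$; see [DS1, Theorem 0.9]. Given that theorem, the next result is a second proof of Theorem B, with $p$ independent of $n$.

**Theorem C.** *If a Dir-minimizer $u$ is locally $C^{0,\alpha}$, with $0<\alpha<1$, then $|Du|\in L^p_{\rm loc}$ for all $2\le p<2+\frac{\alpha}{1-\alpha}$.*

*Proof.* Fix a coordinate vector $e$. Let $a_1\ge\dots\ge a_Q$ be the numbers $e\cdot u_i$ in decreasing order. Put $s_k=a_1+\dots+a_k$ and $s_0=0$. By locality, $|Du|^2$ is the sum of $\sum_k|Da_k|^2$ over the $n$ choices of $e$. So it suffices to show that $Ds_k\in L^p_{\rm loc}$.

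*Each $s_k$ is subharmonic.* This fact appears, for Dir-stationary maps, in Lee [Le, Lemma 2.1]. Continuity allows the following short proof.

Suppose first that $k=Q$ or $a_k(x_0)>a_{k+1}(x_0)$. Choose $\chi\in C_c^\infty(\mathbb R)$ such that, on a ball $B$ around $x_0$, we have $\chi(a_i)=1$ for $i\le k$ and $\chi(a_i)=0$ for $i>k$. For $\varphi\in C_c^\infty(B)$, the competitor $\sum_i[\![u_i+t\varphi\,\chi(e\cdot u_i)\,e]\!]$ has energy
$$\operatorname{Dir}(u,B)+2t\int_B Ds_k\cdot D\varphi+kt^2\int_B|D\varphi|^2 .$$
Hence $s_k$ is harmonic near $x_0$.

For general $k\ge1$ and $x_0$, let $j+1,\dots,l$ be the indices $i$ with $a_i(x_0)=a_k(x_0)$. Then $s_j$ and $s_l$ are harmonic near $x_0$. Since $i\mapsto s_i$ is concave,
$$s_k\ge\frac{(l-k)s_j+(k-j)s_l}{l-j},$$
with equality at $x_0$. So $s_k$ satisfies the sub-mean value inequality on small balls around every point, and is subharmonic.

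*Interpolation.* This step is standard. Let $v=\zeta s_k$ with $\zeta\in C_c^\infty(\Omega)$. Then $v\in C_c^{0,\alpha}(\mathbb R^m)$, and $\Delta v$ is a finite measure. Let $v_j$ be the mollification of $v$ at scale $2^{-j}$, and put $d_j=v_{j+1}-v_j$. With constants independent of $j$,
$$\|d_j\|_\infty\le C2^{-j\alpha},\qquad\|Dd_j\|_\infty\le C2^{j(1-\alpha)},\qquad\|\Delta d_j\|_1\le C .$$
Since $\int|Dd_j|^2=-\int d_j\Delta d_j$,
$$\int|Dd_j|^p\le\|Dd_j\|_\infty^{p-2}\,\|d_j\|_\infty\,\|\Delta d_j\|_1\le C\,2^{j((p-2)(1-\alpha)-\alpha)} .$$
The exponent is negative, so $Dv=Dv_0+\sum_{j\ge0}Dd_j$ converges in $L^p$. ∎

**Remark (the plane).** For $m=2$ and $Q\ge2$, Spadaro [Sp] also found the sharp range $p<2Q/(Q-1)$, which is larger than the range in Theorem C. I recall his argument for completeness and claim no simplification of it.

In the plane $\alpha=1/Q$ and singular points are isolated [DS1, Theorems 0.9 and 0.12]. Near a singular point $0$, the map splits into harmonic sheets on each disc $B_{|x|}(x)$. The gradient estimate for harmonic functions then gives $|Du(x)|\le C|x|^{1/Q-1}$, which yields the stated range. Theorem A, applied to $\{w^Q=z\}$, shows that the range is optimal.
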